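\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pconv}{\xrightarrow{P}}
\newcommand{\Om}{\mathcal O}
\newcommand{\Er}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Sharp consistency conditions for Hawkes link functions]{Sharp Consistency Conditions for the Least Squares Estimator of Hawkes Link Functions}
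\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{edd} estimate the link functions of a multivariate Hawkes process observed on $[0,T]$ by fitting an autoregression of order $k$ to the counts in bins of width $h$. Their consistency theorem requires Lipschitz link functions, a tail condition and $k^2/T\to0$. In this paper the exact range of consistency is determined for arbitrary integrable link functions. If $kh\to\infty$ and $h\to0$ at most polynomially fast, the coefficients are consistent if and only if $kh/T\to0$. No logarithmic factor is lost, and the squared estimation error is asymptotic to an explicit multiple of $kh/T$. The estimated link function is consistent in $L^1$ if and only if $k^2h/T\to0$ and, for square integrable links, in $L^2$ if and only if $k/T\to0$.
\end{abstract}
\maketitle

\section{Introduction}

The mutually exciting point processes of \citet{hawkes} are a standard model for event data in seismology, neuroscience and finance. Their conditional intensity is
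\begin{equation}\label{intensity}
\lambda(t)=\nu+\int_{(-\infty,t)}\phi(t-u)\,dN(u),
\end{equation}
with a vector $\nu$ of baseline intensities and a matrix $\phi$ of link functions. The vanishing entries of $\phi$ determine the Granger causality graph of the process \citep{edd}, so that one would like to estimate $\phi$ without a parametric model.

A fast method is due to \citet{edd} and \citet{kirchner}. The observation interval $[0,T]$ is cut into $n\approx T/h$ bins of width $h$, and a vector autoregression of order $k$ is fitted to the counts by least squares. \citet{edd} show that the coefficients are consistent in Euclidean norm if $\phi$ is Lipschitz continuous, $|\phi(u)|\le C/u$, and
\begin{equation}\label{old}
kh\to\infty,\qquad kh^2\to0,\qquad k^2/T\to0.
\end{equation}
The limit theory of \citet{kirchner} concerns an approximating count model of fixed order. Least squares has also been studied for Hawkes processes in discrete time \citep{wang}, for parametric link functions \citep{poignard}, and with a penalty for link functions of bounded support \citep{hansen}.

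The last condition in \eqref{old} comes from the classical treatment of long autoregressions \citep{berk,lewis}, which bounds the error of the sample covariance matrix entry by entry. For linear systems with independent sub-Gaussian noise, concentration inequalities give bounds that are optimal up to logarithmic factors \citep{djehiche,yuksel}. We are not aware of a result that covers every order $k=o(n)$, or of necessary conditions for the Hawkes estimator.

In this paper we give necessary and sufficient conditions, without any assumption on the smoothness or the tail of $\phi$. For the coefficients, the condition is $kh/T\to0$, that is, $k=o(n)$. For the link function it is $k^2h/T\to0$ in $L^1$ and $k/T\to0$ in $L^2$. To reach the whole range $k=o(n)$ we do not bound the smallest eigenvalue of the sample covariance matrix away from zero. We show instead that its inverse, acting on Fourier transforms, is bounded from $L^4$ to $L^2$.

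Section \ref{s-hawkes} collects the properties of the model that we need. The results are stated in Section \ref{s-est}, and Section \ref{s-concl} describes what remains open. Most of the proofs are in the appendix.

\section{Multivariate Hawkes processes}\label{s-hawkes}

The following is our only standing assumption on the process.

\begin{assumption}\label{ass}
$N=(N_1,\dots,N_d)'$ is the stationary Hawkes process with intensity \eqref{intensity}, where $\nu_i>0$, the functions $\phi_{ij}$ are nonnegative, integrable and zero on $(-\infty,0]$, and $\int\phi$ has spectral radius less than one.
\end{assumption}

The mean intensity is $p=(\Id-\int\phi)^{-1}\nu$, and we put $D=\diag(p)$. The covariance measure consists of an atom $D$ at zero and the density
\[
q=\psi D+D\check\psi+\psi*D\check\psi,\qquad \psi=\sum_{j\ge1}\phi^{*j},\quad \check\psi(u)=\psi(-u)'.
\]
Thus $q\in L^1$. Since $\psi=\phi+\phi*\psi$, we have $q\in L^s$ whenever $\phi\in L^s$. Moreover \citep{hawkes},
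\begin{equation}\label{WH}
q=\phi D+\phi*q\qquad\text{almost everywhere on }(0,\infty).
\end{equation}

We rely on the cluster representation of \citet{oakes}. Immigrants of type $j$ arrive at rate $\nu_j$, and each event of type $j$ at time $t$ has children of type $i$ according to a Poisson process with intensity $\phi_{ij}(\cdot-t)$. An immigrant and its descendants form a cluster, whose size has moments of all orders. The clusters form a Poisson process, and we denote its intensity measure by $\mu$.

Two consequences will be used. First, the childless immigrants form $d$ independent Poisson processes with rates at least some $\nu_0>0$, and these are independent of the rest of $N$. Second, every square integrable functional $F$ of the clusters satisfies the Poincar\'e inequality \citep[Theorem 18.7]{last}
\begin{equation}\label{poincare}
\var F\le\E\int(\Delta_\kappa F)^2\,\mu(d\kappa),
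\end{equation}
where $\Delta_\kappa F$ is the change in $F$ when the cluster $\kappa$ is added.

\section{Nonparametric estimation}\label{s-est}

Let $h=h_T$ and $k=k_T$, and put $Y_t=N(((t-1)h,th])$, $n=\lfloor T/h\rfloor$ and $m=n-k$. The estimators $\hat A=(\hat A_1,\dots,\hat A_k)$ and $\hat\nu^{h,k}$ are the values of $B$ and $\beta$ that minimize
\[
\sum_{t=k+1}^n\Big|Y_t-\beta-\sum_{u=1}^kB_uY_{t-u}\Big|^2 .
\]
Here $|\cdot|$ is the Euclidean norm of a vector or matrix. Let $\hat\Gamma_{h,k}$ be the sample covariance matrix of the $dk$ regressors, with divisor $m$. If it is singular, all estimation errors are taken to be infinite.

We write $A=(A_1,\dots,A_k)$ for the coefficients of the best linear predictor of $Y_t$ from $1,Y_{t-1},\dots,Y_{t-k}$. The discretized link function is
\[
A^\circ_u=\int_{(u-1)h}^{uh}\phi(v)\,dv,\qquad 1\le u\le k .
\]
Finite sequences are extended by zero, and $\norm b_s=(\sum_u|b_u|^s)^{1/s}$.

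\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and let $h\to0$ and $kh\to\infty$ as $T\to\infty$.
\begin{enumerate}
\item Suppose that $kh/T\to0$ and that $h\ge T^{-\alpha}$ for some fixed $\alpha>0$. Then
\[
\frac{T}{kh}\,\norm{\hat A-A}_2^2\pconv\sum_{i,j=1}^d\frac{p_i}{p_j}
\qquad\text{and}\qquad\norm{\hat A-A^\circ}_2\pconv0 .
\]
\item Conversely, if $\norm{\hat A-A^\circ}_2\pconv0$, then $kh/T\to0$.
\item Let the conditions of {\upshape(i)} hold. If $kh^2$ is bounded, then $\hat\nu^{h,k}-h\nu\pconv0$. If $kh\le T^{1-\eta}$ for some $\eta>0$, then
\[
h^{-1}\hat\nu^{h,k}\pconv\nu\qquad\text{and}\qquad\sum_{u=1}^k\hat A_u\pconv\int\phi .
\]
\end{enumerate}
\end{theorem}

This contains the consistency theorem of \citet{edd}. Indeed, \eqref{old} implies $h\ge T^{-1/2}$ for large $T$, and for Lipschitz $\phi$ their target $(h\phi(uh))_{u\le k}$ is within $O(h^2\sqrt k)$ of $A^\circ$.

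Since $\norm{A^\circ}_2\to0$, Euclidean consistency by itself says little about $\phi$. It is the rate in (i) that carries over to the link function. For a sequence $b$ let $\iota b$ be the step function equal to $b_u/h$ on $((u-1)h,uh]$, so that $\norm{\iota b}_{L^s}=h^{1/s-1}\norm b_s$. The estimator of the link function is $\hat\phi_T=\iota\hat A$.

\begin{theorem}\label{functional}
Let Assumption \ref{ass} hold, let $\phi\in L^s$ for a given $s\in[1,2]$, and let $h\to0$ and $kh\to\infty$. Then
\[
\norm{\hat\phi_T-\phi}_{L^s}\pconv0\qquad\text{if and only if}\qquad\frac{(kh)^{2/s}}{Th}\to0 .
\]
\end{theorem}

\begin{proof}[Proof of sufficiency]
The condition implies $Th\to\infty$ and $k/T\to0$, so Theorem \ref{main}(i) applies with $\alpha=1$. By H\"older's inequality,
\[
\norm{\hat\phi_T-\iota A}_{L^s}\le(kh)^{1/s-1/2}h^{-1/2}\norm{\hat A-A}_2=O_P\big((kh)^{1/s}(Th)^{-1/2}\big).
\]
The bias $\norm{\iota A-\phi}_{L^s}$ tends to zero by Lemma \ref{l-pop}(ii).
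\end{proof}

Necessity is proved at the end of the appendix. As an example, take $h=T^{-1/3}$. Condition \eqref{old} then allows $k=o(T^{1/2})$. The exact ranges are $k=o(T^{2/3})$ in $L^1$, $k=o(T)$ in $L^2$, and $k=o(T^{4/3})$ for the coefficients.

The main step towards Theorem \ref{main} is the next result. Let $\tilde b(\omega)=\sum_ub_ue^{\im u\omega}$, and let $[b]_s$ be the $L^s$ norm of $\tilde b$ for the normalized Lebesgue measure on the circle. Thus $[b]_2=\norm b_2$.

\begin{proposition}\label{key}
Under the conditions of Theorem \ref{main}{\upshape(i)} there are random variables $\Lambda_T=O_P(1)$ such that, with probability tending to one, $\hat G=h^{-1}\hat\Gamma_{h,k}$ is invertible and
\[
\norm{\hat G^{-1}V}_2\le\Lambda_T\,[V]_4\qquad\text{for all }V=(V_1,\dots,V_k)\in(\mathbb C^d)^k .
\]
\end{proposition}

Because the bound holds for all $V$ simultaneously, it applies to the right-hand side of the normal equations, which depends on the same data as $\hat G$.

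The proof has two parts. We first show that there are few frequencies at which $\hat G$ is nearly singular. This uses a net and a small ball estimate, as is usual for smallest singular values \citep{rudelson}, after a localization similar to that of \citet{kovrijkine}. We then show that the solution cannot concentrate on these frequencies. The normal equations yield a reverse H\"older inequality, to which we apply the lemma of \citet{gehring} above a random minimal scale, a device from stochastic homogenization \citep{armstrong}. For deterministic Toeplitz systems with suitable weights, related $L^s$ bounds with $s>2$ are due to \citet{denisov} and \citet{alexis}.

\section{Concluding remarks}\label{s-concl}

We have found the range of consistency of the discretized least squares estimator for every subcritical linear Hawkes process. The range depends on the norm but not on the link function. The convergence $h\to0$ is not used for Proposition \ref{key} or for the bound $\norm{\hat A-A}_2^2=O_P(k/n)$. Both therefore hold also for a fixed bin width $h\le1$, for all $k\to\infty$ with $k=o(n)$.

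Two boundary cases remain open. We do not know whether Theorem \ref{main}(i) holds for bins smaller than every power of $T$; by Theorem \ref{functional}, $\hat\phi_T$ is inconsistent for such bins in any case. Also, we have proved that $h^{-1}\hat\nu^{h,k}$ is consistent for $kh\le T^{1-\eta}$, but not for all $kh=o(T)$. This would require a bound at the single frequency zero, which Proposition \ref{key} does not provide.

\appendix
\section{Proofs}

Throughout, $T$ is so large that $h\le1\le kh$. If $k\ge m$, then $\hat\Gamma_{h,k}$ is singular. We may therefore assume $k<m$, also in the proofs of necessity. Put $r=m/k$. Then
\[
mh\asymp T,\qquad r\asymp T/(kh),\qquad 1<r=o(T).
\]
The constants $c,C>0$ depend only on $\nu$, $\phi$, $\alpha$ and the exponents under consideration. We write $\xi=\Om(\varepsilon)$ if every moment of $\xi/\varepsilon$ is bounded, uniformly in $T$ and in any index or frequency on which $\xi$ depends.

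Let $I=\{1,\dots,k\}$ and $W=\{k+1,\dots,n\}$. Put $x_t=(Y_t-hp)/\sqrt{mh}$ for $1\le t\le n$, and $x_t=0$ otherwise. For $0\le u,v\le k$ define
\[
G_{uv}=\sum_{t\in W}x_{t-u}x_{t-v}',\qquad z_u=\frac1{\sqrt m}\sum_{t\in W}x_{t-u},
\]
and let $\hat G=G-zz'$, $\Gamma=\E G$ and $\Er=\hat G-\Gamma$. Unless lag $0$ is mentioned, these objects are restricted to the lags in $I$. Then $\hat G=h^{-1}\hat\Gamma_{h,k}$. We have $\Gamma_{uv}=\gamma(v-u)$, where
\[
\gamma(u)=h^{-1}\cov(Y_u,Y_0)=D\,1_{\{u=0\}}+K_u,\qquad K_u=\int q(v)\,(1-|v/h-u|)_+\,dv .
\]
Since $q$ is integrable, $\norm K_1\le C$ and $\norm K_\infty\to0$. The childless immigrants give $\Gamma\ge\nu_0\Id$, also when lag $0$ is included.

We use two classical inequalities without further comment. Restricting a sequence to an interval is bounded for $[\,\cdot\,]_s$ if $1<s<\infty$, uniformly in the interval (M.~Riesz). If $b$ is supported on $I$ and $1\le s_1\le s_2\le\infty$, then $[b]_{s_2}\le Ck^{1/s_1-1/s_2}[b]_{s_1}$ (Nikolskii).

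\subsection{Population and sample covariances}

\begin{lemma}\label{l-pop}\leavevmode
\begin{enumerate}
\item $\Gamma$ and $\Gamma^{-1}$ are bounded, uniformly in $T$, for $\norm\cdot_s$ with $1\le s\le2$ and for $[\,\cdot\,]_s$ with $1<s<\infty$.
\item If $\phi\in L^s$ with $1\le s\le2$, then $\iota A\to\phi$ and $\iota A^\circ\to\phi$ in $L^s$.
\item $\norm A_1\le C$ and $[A]_4+[K]_4\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bounds for $\Gamma$ follow from $\norm K_1\le C$. For $\Gamma^{-1}$ we begin with a commutator argument of \citet{sjostrand}. For $L\ge1$ let $\chi_j(u)=(1-|uh/L-j|)_+$ and $\norm b_\star=\sum_{j\in\mathbb Z}\norm{\chi_jb}_2$. The function $\chi_j-\chi_j(\cdot-l)$ is bounded by $\min(1,|l|h/L)$ and is supported on two intervals of length $2L/h$. Summing $\nu_0\norm{\chi_jb}_2\le\norm{\chi_j\Gamma b}_2+\norm{(\Gamma\chi_j-\chi_j\Gamma)b}_2$ over $j$ gives
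\[
\nu_0\norm b_\star\le\norm{\Gamma b}_\star+C\norm b_\star\sum_l|K_l|\min(1,|l|h/L).
\]
The last sum is at most $\int|q(v)|\min(1,(|v|+1)/L)\,dv$. Hence $\Gamma^{-1}$ is bounded for $\norm\cdot_\star$ if $L$ is a large constant.

Now split $q=q_1+q_2$, where $q_1$ is bounded with compact support and $q_2$ is small in $L^1$. Correspondingly $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_2$ includes the diagonal term $D$. By a Neumann series, $\Gamma_2^{-1}$ is bounded for $\norm\cdot_1$. Each column of $\Gamma_1$ has entries $O(h)$ on an interval of length $O(1/h)$ and vanishes elsewhere, so $\norm{\Gamma_1b}_\star\le Ch^{1/2}\norm b_1$. Also $\norm b_1\le Ch^{-1/2}\norm b_\star$. Therefore $\Gamma^{-1}=\Gamma_2^{-1}-\Gamma^{-1}\Gamma_1\Gamma_2^{-1}$ is bounded for $\norm\cdot_1$. Interpolation gives $1\le s\le2$.

For $[\,\cdot\,]_s$ we use the Gohberg--Heinig formula. Let $F_1,F_2$ be the forward and backward prediction error filters of order $k$, written as block columns. By what was just shown, $\norm{F_i}_1\le C$. Inverting $(\Gamma_{uv})_{0\le u,v\le k}$ by Schur complements in two ways gives
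\[
\diag(\Gamma^{-1},0)-\diag(0,\Gamma^{-1})=F_1\Sigma_1^{-1}F_1'-F_2\Sigma_2^{-1}F_2',\qquad\Sigma_i\ge\nu_0\Id .
\]
Summing along the diagonals, we obtain
\[
\diag(\Gamma^{-1},0)=L_1(\Id\otimes\Sigma_1^{-1})L_1'-L_2(\Id\otimes\Sigma_2^{-1})L_2',
\]
where $L_i$ is the lower triangular block Toeplitz matrix with first column $F_i$. Each factor is a convolution with a sequence bounded in $\norm\cdot_1$, followed by restriction to an interval. This proves (i).

(ii) The maps $q\mapsto\iota K$ and $\phi\mapsto\iota A^\circ$ are contractions of $L^1$ and of $L^s$, and $\norm{\iota(A^\circ*K)}_{L^s}\le\norm\phi_{L^1}\norm q_{L^s}$. Approximating $\phi$ and $q$ by continuous functions with compact support, we find that $\iota K\to q$, $\iota A^\circ\to\phi$ and $\iota(A^\circ*K)\to\phi*q$ in $L^s$. The Yule--Walker equations $A\Gamma=(K_u)_{u\in I}$ give
\[
(A-A^\circ)\Gamma=\big(K_u-A_u^\circ D-(A^\circ*K)_u\big)_{u\in I}.
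\]
By \eqref{WH}, the step function of the right-hand side tends to zero in $L^s$. Now apply (i).

(iii) We have $\norm A_1\le C\norm K_1$ and $\norm A_2\le C\norm K_2\to0$, and $[b]_4^2\le\norm b_1\norm b_2$ for every $b$.
\end{proof}

Adding a cluster changes $x$ by its bin counts on $\{1,\dots,n\}$ divided by $\sqrt{mh}$. We denote this sequence also by $\kappa$. For an interval $J$ of integers, $s\ge1$, and a fixed sequence $g$,
\begin{equation}\label{cluster}
\int\norm{\kappa1_J}_1^s\,d\mu\le C|J|h\,T^{-s/2},\qquad
\int|g'\kappa|^2\,d\mu=\E|g'x|^2\le\frac Cm\norm g_2^2 .
\end{equation}
To see the first bound, note that for a cluster of size $S$ the number of points in the bins $J$ is at most $S$, and its integral over the time of immigration is $S|J|h$. The second bound follows from $\norm K_1\le C$. In particular $\int\norm\kappa_1^s\,d\mu\le CT^{1-s/2}$.

For a polynomial $F$ in $x$ and even $s$ we have
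\begin{equation}\label{moment}
\E|F-\E F|^s\le C\,\E\Big(\int|\Delta_\kappa F|^2d\mu\Big)^{s/2}+C\,\E\int|\Delta_\kappa F|^sd\mu .
\end{equation}
Indeed, let $F$ be real and centred. Applying \eqref{poincare} to $F^{s/2}$ gives
\[
\E F^s\le\E F^{s-2}\,\E F^2+C\,\E\int\big(F^{s-2}|\Delta_\kappa F|^2+|\Delta_\kappa F|^s\big)d\mu,
\]
and \eqref{moment} follows from \eqref{poincare} for $F$ and the inequalities of H\"older and Young.

By \eqref{cluster} and \eqref{moment}, $\E|x_t|^4\le Ch/T^2$, and
\begin{equation}\label{linear}
g'x=\Om\big(\norm g_\infty\sqrt{|J|/m}\,\big)
\end{equation}
if $g$ is supported on an interval $J$ with $|J|\ge k$. Thus $\tilde x(\omega)=\Om(1)$, and $[x1_J]_s=\Om(r^{-1/2})$ if $|J|\le k$ and $s<\infty$. The coefficients of the linear form $\tilde z(\omega)$ are geometric sums, so
\begin{equation}\label{mean}
\tilde z(\omega)=\Om\big(m^{-1/2}\min(k,1/|\omega|)\big),\qquad[z]_s=\Om(m^{-1/2}k^{1-1/s})
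\end{equation}
for $|\omega|\le\pi$ and $1<s<\infty$, with or without lag $0$. Also $z_u=\Om(m^{-1/2})$.

\begin{lemma}\label{l-op}
Let $2\le s<s_1<\infty$. On the lags $0,\dots,k$, the operator norms of $G-\Gamma$ and of $\Er$ from $[\,\cdot\,]_{s_1}$ to $[\,\cdot\,]_s$ are $\Om(r^{-1/2})$.
\end{lemma}

\begin{proof}
The norm of $zz'$ is at most $[z]_s[z]_{s/(s-1)}=\Om(1/r)$, so it suffices to treat $G-\Gamma$. Extend the sum that defines $G$ to all $t\in\mathbb Z$. The terms with $t\le k$ involve only $x1_I$. They define an operator composed of two convolutions with this sequence or its reflection, and of restrictions to intervals. Its norm is at most $C[x1_I]_{s_2}^2=\Om(1/r)$, where $2/s_2=1/s-1/s_1$. The terms with $t>n$ are treated in the same way.

The extended matrix is block Toeplitz. Up to reflection of $\omega$, its symbol has the entries
\[
F(\omega)=\sum_{|t-t'|\le k}e^{\im(t-t')\omega}x_{t,i}x_{t',j}.
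\]
Since $\E\sum_tx_tx_{t-u}'=\gamma(u)(n-|u|)/m$, the mean of this symbol differs from the symbol of $\Gamma$ by $O(1/r)$. Furthermore $\Delta_\kappa F=g'\kappa+O(\norm\kappa_1^2)$, where $g_t=\Om(r^{-1/2})$ for $1\le t\le n$ by \eqref{linear}. By \eqref{cluster}, $\int|\Delta_\kappa F|^2d\mu=\Om(1/r)$. For even $l$, Minkowski's inequality gives
\[
\E\int|\Delta_\kappa F|^l\,d\mu\le Cr^{-l/2}T^{1-l/2}+CT^{1-l}\le Cr^{-l/2}.
\]
Hence $F(\omega)-\E F(\omega)=\Om(r^{-1/2})$ by \eqref{moment}, and H\"older's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l-acf}
Fix $i,j$, let $R_u=R^{ij}_u=(G_{0u}-\Gamma_{0u})_{ij}$ for $u\in I$, and put $\theta=m^{-1/2}+T^{-1}$. Then $r\norm R_2^2\pconv p_ip_j$, and for every $L>0$
\[
\limsup_{T\to\infty}\;r\,\E\sum_{u\in I}R_u^2\,1_{\{|R_u|>L\theta\}}\le C/L^2 .
\]
\end{lemma}

\begin{proof}
We have $\Delta_\kappa R=R^{(1)}+R^{(2)}$ with
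\[
R^{(1)}_u=\sum_{t\in W}(\kappa_{t,i}x_{t-u,j}+x_{t,i}\kappa_{t-u,j}),\qquad R^{(2)}_u=\sum_{t\in W}\kappa_{t,i}\kappa_{t-u,j}.
\]
Put $\beta_{l,u}=\int|R_u^{(2)}|^l\,d\mu$. Since $\norm{R^{(2)}}_1\le\norm\kappa_1^2$, we have $\sum_u\beta_{l,u}\le CT^{1-l}$.

The fourth cumulants of $x$ are the integrals of the corresponding products of entries of $\kappa$. Therefore
\[
\E R_u^2=\frac1{m^2}\sum_{|l|<m}(m-|l|)\big(\gamma_{ii}(l)\gamma_{jj}(l)+\gamma_{ij}(l+u)\gamma_{ji}(l-u)\big)+\beta_{2,u}.
\]
As $\norm K_2\to0$, this equals $(p_ip_j+o(1))/m+\beta_{2,u}$, uniformly in $u\in I$. It follows that $r\,\E\norm R_2^2\to p_ip_j$.

Next, $\Delta_\kappa\norm R_2^2=2R'R^{(1)}+2R'R^{(2)}+\norm{R^{(1)}+R^{(2)}}_2^2$. Here $R'R^{(1)}=g'\kappa$, where $g$ consists of two convolutions of $R$ and $x$. By Lemma \ref{l-op}, $\norm g_2\le C[R]_4[x]_4=\Om(r^{-1/2})$. Each entry of $\kappa$ multiplies a stretch of $x$ of length at most $k$ in $R^{(1)}$, so $\norm{R^{(1)}}_2=\Om(r^{-1/2}\norm\kappa_1)$. Now \eqref{poincare} and \eqref{cluster} give
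\[
\var\norm R_2^2\le C\Big(\frac1{rm}+\frac1{rT}+\frac1{r^2T}+\frac1{T^3}\Big)=o(r^{-2}),
\]
which proves the first claim.

At most $Cm/T$ lags have $\beta_{2,u}>1/m$ or $\beta_{4,u}>1/(mT^2)$. Together they contribute $O(1/T)=o(1/r)$ to $\E\norm R_2^2$. For every $u$,
\[
\int|R^{(1)}_u|^2d\mu\le\frac Cm\norm x_2^2,\qquad\E\int|R_u^{(1)}|^4d\mu\le\frac{Ch}{T^2}\int\norm\kappa_1^4\,d\mu\le\frac C{mT^2}.
\]
For the remaining lags, \eqref{moment} thus gives $\E R_u^4\le C\theta^2/m$. Each of them contributes at most $C/(L^2m)$ to the expectation in the second claim.
\end{proof}

\subsection{The inverse of the sample covariance matrix}

In this subsection the conditions of Theorem \ref{main}(i) hold, so $r\to\infty$ and $n\le T^{1+\alpha}$. Along those $T$ for which $k<\log T$, Lemma \ref{l-op} shows that the spectral norm of $\Er$ is $O_P(\sqrt{k/r})=o_P(1)$, and Proposition \ref{key} follows from $\Gamma\ge\nu_0\Id$. We therefore assume $k\ge\log T$.

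For a sequence $b$ in $\mathbb C^d$ put $(b*x)_t=\sum_ub_u'x_{t-u}$. For $b$ supported on $I$ let $Xb=1_W(b*x)$, so that $G=X^*X$.

The Poisson integral of a $2\pi$-periodic function is
\[
P_\tau f(\omega)=\int_{\mathbb R}\frac{f(\omega+\tau\xi)}{\pi(1+\xi^2)}\,d\xi .
\]
It multiplies the $u$th Fourier coefficient by $e^{-\tau|u|}$. We abbreviate $P=P_{1/k}$. For $f\ge0$ and $\tau\ge1/k$ we have $P_\tau Pf\le2P_\tau f$ and $Pf\le k\tau P_\tau f$. We also use Harnack's inequality: $P_\tau f(\omega)\asymp P_{\tau'}f(\omega')$ if $\tau\asymp\tau'$ and $|\omega-\omega'|\le C\tau$.

The first lemma concerns a single frequency $\omega_0$. Put $Q(x)=P|\tilde x|^2(\omega_0)$. Let $\mathcal B$ be the set of sequences $b$ supported on $I$ such that
\[
|\tilde b(\omega)|=1\quad\text{and}\quad P|\tilde b|(\omega)\le4\qquad\text{for some $\omega$ with }|\omega-\omega_0|\le\pi/k .
\]

\begin{lemma}\label{l-net}
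There is a constant $\ell_0$ such that the following holds for large $T$, every $\omega_0$ and every integer $\ell$ with $\ell_0\le\ell\le\ell_1=\lfloor\frac18\log T\rfloor$. There is a nonrandom finite family of nonnegative quadratic forms $Z$ on $\mathbb R^{dn}$ such that, with $S_\ell=\sum_Ze^{-Z(x)}$,
\begin{enumerate}
\item each form satisfies $Z\le C\ell^6e^{2\ell}Q$;
\item if $Q(x)\le e^\ell$ and $S_\ell<1/e$, then $P|\widetilde{Xb}|^2(\omega_0)>e^{-3\ell}$ for all $b\in\mathcal B$;
\item $\E S_\ell\le e^{-\ell^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the class $\mathcal B$.} For $b\in\mathcal B$ let $\beta(\xi)=\tilde b(\omega_0+\xi/k)$. This is an entire function with frequencies in $[0,1]$, and $\int|\beta(\xi)|(1+\xi^2)^{-1}d\xi\le C$. It is reproduced by convolution with a fixed function whose Fourier transform is smooth, equal to one on $[0,1]$ and supported in $[-2,2]$. Hence
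\begin{equation}\label{growth}
|\beta(\xi)|\le C(1+|\xi|^2)\,e^{2|\operatorname{Im}\xi|},\qquad\xi\in\mathbb C .
\end{equation}
There is $\xi_0\in[-\pi,\pi]$ with $|\beta(\xi_0)|=1$, and Cauchy's estimate gives $|\beta(\xi_0+\im c)|\ge1/2$. In the upper half plane $\log|\beta|$ is subharmonic and bounded above, so it is at most its Poisson integral. Together with \eqref{growth} this yields
\[
\int\frac{\log^-|\beta(\xi)|}{1+\xi^2}\,d\xi\le C .
\]
The set $\{|\xi|\le\varepsilon\ell:|\beta(\xi)|<e^{-\ell/4}\}$ therefore has measure at most $4C(1+\varepsilon^2\ell^2)/\ell$. For a small constant $\varepsilon\le1/2$ and large $\ell$, we conclude that
\begin{equation}\label{large}
|\beta|\ge e^{-\ell/4}\quad\text{on a subset of $[-\ell/2,\ell/2]$ of measure at least }\varepsilon\ell .
\end{equation}

\emph{Step 2: a net.} Let $w$ be the $\ell$-fold convolution of the uniform distribution on $\{0,\dots,\lceil k/\ell\rceil-1\}$, multiplied by $e^{-\im u\omega_0}$. It is supported in $[0,k]$, and $\varpi(\xi)=\tilde w(\omega_0+\xi/k)$ satisfies
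\begin{equation}\label{window}
|\varpi(\xi)|\le\min\{1,(\pi\ell/|\xi|)^\ell\}\quad(|\xi|\le\pi k),\qquad|\varpi(\xi)|\ge e^{-\ell/4}\quad(|\xi|\le\ell/2).
\end{equation}
For a sequence $g$ define
\[
\norm g_\circ=\sup_{|\xi|\le\pi k}(1+|\xi|)\,|\tilde g(\omega_0+\xi/k)|,\qquad Z_g(x)=e^{2\ell}k\sum_{t=2k+1}^n|(g*x)_t|^2 .
\]
By Parseval's identity, $Z_g\le e^{2\ell}\norm g_\circ^2\,Q$ and $k\norm g_2^2\le\norm g_\circ^2$. If $g=w*b$ with $b\in\mathcal B$, then $\norm g_\circ\le C\ell^3$ by \eqref{growth} and \eqref{window}. Moreover $g*x=w*Xb$ on $\{2k+1,\dots,n\}$, so that
\begin{equation}\label{Zbound}
Z_{w*b}(x)\le C\ell^2e^{2\ell}\,P|\widetilde{Xb}|^2(\omega_0).
\end{equation}

For a large constant $C_1$ we have $(1+|\xi|)|\varpi\beta|\le e^{-3\ell}$ whenever $C_1\ell\le|\xi|\le\pi k$. By \eqref{growth} and Cauchy's estimate, the $j$th Taylor coefficient of $\xi\mapsto\beta(C_1\ell\xi)$ is at most $e^{C\ell}2^{-j}$. Keep the first $C'\ell$ coefficients, with $C'$ large, and round them to precision $e^{-4\ell}$. This divides $\mathcal B$ into at most $e^{C_2\ell^2}$ classes, within each of which the sequences $w*b$ differ by at most $e^{-2\ell}$ in $\norm\cdot_\circ$.

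Our family consists of the forms $Z_{w*b}$, with one $b$ from each class. Then (i) holds. Suppose that $Q(x)\le e^\ell$ and $P|\widetilde{Xb}|^2(\omega_0)\le e^{-3\ell}$ for some $b\in\mathcal B$. By \eqref{Zbound}, the form chosen from the class of $b$ satisfies $Z(x)^{1/2}\le C\ell e^{-\ell/2}+e^{-\ell/2}\le1$. This proves (ii).

\emph{Step 3: a small ball estimate.} Fix $g=w*b$ with $b\in\mathcal B$, and write $Z_g(x)=\norm{\Phi x}_2^2$, where $\Phi x=e^\ell\sqrt k\,((g*x)_t)_{2k<t\le n}$. Let $\zeta$ be a centred real Gaussian vector, independent of $x$, with covariance matrix
\[
\Phi^*\Phi+\overline{\Phi^*\Phi}\ \ge\ \Phi^*\Phi .
\]
Then $\E e^{-Z_g(x)}=\E e^{\im\zeta'x}$. The entries of $\zeta$ have variance at most $C\ell^6e^{2\ell}\le T^{1/2}$. Hence they are all bounded by $\sqrt{mh}$, except with probability at most $\exp(-T^{1/3})$. For such $\zeta$, the childless immigrants give
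\[
|\E(e^{\im\zeta'x}\mid\zeta)|\le\exp\Big(-\nu_0h\sum_{t,j}\Big(1-\cos\frac{\zeta_{t,j}}{\sqrt{mh}}\Big)\Big)\le\exp\Big(-\frac{\nu_0\norm\zeta_2^2}{3m}\Big).
\]
Integrating over $\zeta$, we obtain
\[
\E e^{-Z_g(x)}\le\det(\Id+c\,\Phi\Phi^*/m)^{-1/2}+\exp(-T^{1/3}).
\]

As $g$ is supported in $[1,2k]$, the matrix $\Phi\Phi^*/m$ is Toeplitz of size $m-k$ with symbol $e^{2\ell}|\tilde g|^2/r$. By Szeg\H o's inequality, a Toeplitz matrix of size $l$ with positive symbol $f$ has determinant at least $\exp(\frac l{2\pi}\int_{-\pi}^\pi\log f)$. With \eqref{large} and \eqref{window} this gives
\[
\det(\Id+c\,\Phi\Phi^*/m)^{-1/2}\le\exp\big(-c\,\ell\,r\log(1+ce^\ell/r)\big).
\]
The right-hand side decreases in $r$, and $r\to\infty$, so we may replace $r$ by any constant $r_0$. Choosing first $r_0$ and then $\ell_0$ large makes it at most $e^{-(C_2+2)\ell^2}$. Summing over the family proves (iii).
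\end{proof}

\begin{lemma}\label{l-theta}
There are a constant $C_0$ and a random function $\Theta\ge0$ on the circle with the following properties.
\begin{enumerate}
\item $\Theta(\omega)=\Om(1)$.
\item With probability tending to one, every $b$ supported on $I$ satisfies
\[
|\tilde b|\le\Theta H^{1/2}+P(\Theta H^{1/2}),\qquad\text{where }H=P|\widetilde{Xb}|^2 .
\]
\item For all $\omega$ and $1/k\le\tau\le1$,
\[
\prob\big(P_\tau(\Theta^6+|\tilde x|^4)(\omega)>C_0\big)\le C\min(k\tau,T)^{-1/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the circle into $k$ equal arcs. On the arc with centre $\omega_0$ use the objects of Lemma \ref{l-net} to define
\[
\Theta^6=C_3\Big(1+Q^9+\sum_{\ell=\ell_0}^{\ell_1}e^{9\ell}\sigma_\ell\Big),\qquad\sigma_\ell=\frac{S_\ell}{1+S_\ell},
\]
with a large constant $C_3$. Since $Q=\Om(1)$ and $\E\sigma_\ell^s\le e^{-\ell^2}$ for $s\ge1$, we have (i).

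(ii) The conditions $Q\le e^\ell$ and $S_\ell<1/e$ hold for $\ell=\ell_1$ on all arcs, except with probability at most $Ck(e^{-s\ell_1}+e^{-\ell_1^2})$, where $s$ is arbitrary. This tends to zero because $k\le T^{1+\alpha}$. On a given arc let $\ell\ge\ell_0$ be the smallest index for which they hold. Either $\ell=\ell_0$, or $Q>e^{\ell-1}$, or $\sigma_{\ell-1}>1/4$. In each case $C_3e^{9\ell}\le C\Theta^6$.

Let $\omega$ be in this arc. If $|\tilde b(\omega)|>\frac14P|\tilde b|(\omega)$, then $b/|\tilde b(\omega)|\in\mathcal B$. Lemma \ref{l-net}(ii) and Harnack's inequality then give $|\tilde b(\omega)|\le Ce^{3\ell/2}H(\omega)^{1/2}\le\Theta(\omega)H(\omega)^{1/2}$. Thus, everywhere,
\[
|\tilde b|\le\Theta H^{1/2}+\tfrac14P|\tilde b| .
\]
Applying $P$ and using $PP\le2P$, we get $P|\tilde b|\le2P(\Theta H^{1/2})$, and (ii) follows.

(iii) Let $F_\omega(x)$ be one of $|\tilde x(\omega)|^4$, $Q^9$ and $\sigma_\ell$, where $Q$ and $\sigma_\ell$ belong to the arc containing $\omega$. Define the seminorm $|x|_\omega=(Q(x)+|\tilde x(\omega)|^2)^{1/2}$. For $j=1,2$, the $j$th derivative of $F_\omega$ at $x$ in a direction $\kappa\in\mathbb R^{dn}$ is at most
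\[
L\,(1+|x|_\omega)^{18}\,|\kappa|_\omega^j
\]
in absolute value. Here $L=C$ in the first two cases and $L=Ce^{5\ell}$ in the third. For the third case, note that $\sigma_\ell$ is the logistic function of $\log S_\ell$. The first derivative of $\log S_\ell$ is a weighted mean of the first derivatives of the forms $-Z$. Its second derivative is the weighted mean of their second derivatives plus the weighted variance of their first derivatives. So Lemma \ref{l-net}(i) gives the bound.

Let $\Psi(x)$ be the Poisson integral $P_\tau$ of $\omega\mapsto F_\omega(x)$, evaluated at a fixed point. The Poisson integral of $|\kappa|_\omega^2$ is at most $C\norm\kappa_2^2/\tau$. By the Cauchy--Schwarz inequality, $\norm{\nabla\Psi(x)}_2=\Om(L\tau^{-1/2})$. Since also $|\kappa|_\omega\le2\norm\kappa_1$, Taylor's formula gives
\[
\Delta_\kappa\Psi=\nabla\Psi(x)'\kappa+\Om\big(L\norm\kappa_1^2(1+\norm\kappa_1)^{18}\big).
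\]
By \eqref{poincare} and \eqref{cluster}, $\var\Psi\le CL^2((m\tau)^{-1}+T^{-1})\le CL^2/\varrho$, where $\varrho=\min(k\tau,T)$. In the third case we also have $\E|\Psi-\E\Psi|\le2e^{-\ell^2}$. The mean absolute deviation of $P_\tau(\Theta^6+|\tilde x|^4)(\omega)$ is therefore at most
\[
C\varrho^{-1/2}+C\sum_\ell e^{9\ell}\min\big(e^{5\ell}\varrho^{-1/2},e^{-\ell^2}\big)\le C\varrho^{-1/4}.
\]
Its mean is bounded by (i), so Markov's inequality proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We work on the event of Lemma \ref{l-theta}(ii). None of the factors $O_P(1)$ below depends on $b$ or $V$.

\emph{Step 1: crude bounds.} We have $\norm H_1=\norm{Xb}_2^2$. Lemma \ref{l-theta} and H\"older's inequality give
\begin{equation}\label{crude}
[b]_s\le O_P(1)\norm{Xb}_2\qquad\text{for each }1\le s<2 .
\end{equation}
Hence $G$ is invertible, and by Nikolskii's inequality the spectral norm of $G^{-1}$ is $O_P(k^\varepsilon)$ for every $\varepsilon>0$. In the same way,
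\[
|z'b|\le\norm{\Theta(|\tilde z|+P|\tilde z|)}_2\,\norm{Xb}_2 .
\]
By \eqref{mean} and the inequalities of Cauchy--Schwarz and Minkowski, the square of the first factor has expectation $O(k/m)$. Thus $z'G^{-1}z=O_P(1/r)$.

From now on let $b=G^{-1}V$ and $y=Xb$. Since $\norm y_2^2=b^*V\le[b]_{4/3}[V]_4$, \eqref{crude} gives $\norm y_2\le O_P(1)[V]_4$.

\emph{Step 2: a reverse H\"older inequality.} Fix $\omega$ and $\tau\ge1/k$, and write $\av g_s=(P_\tau|\tilde g|^s(\omega))^{1/s}$. Suppose that $g$ is supported on an interval $J$ with $|J|\ge k$, and that the finite sequence $g^\circ$ vanishes on $J$. We claim that
\begin{equation}\label{bilinear}
\big|P_\tau(\tilde g^*\tilde g^\circ)(\omega)\big|\le C\av g_1\av{g^\circ}_1 .
\end{equation}
We may take scalar sequences, $\omega=0$ and $J=\{1,\dots,j\}$. With $\lambda=e^{-\tau}$, the quantity to be bounded is
\[
\sum_{u,v}\lambda^{|u-v|}\,\bar g_ug_v^\circ=l_-\sum_u\lambda^u\bar g_u+l_+\sum_u\lambda^{j+1-u}\bar g_u,
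\]
where $l_-=\sum_{v\le0}\lambda^{-v}g_v^\circ$ and $l_+=\sum_{v>j}\lambda^{v-j-1}g_v^\circ$. Every sequence $g$ satisfies $|\sum_v\lambda^{|v-u|}g_v|\le\av g_1$ for all $u$. We use this with $u=0$ and $u=j+1$. It bounds the two sums over $u$ by $\av g_1$, and it bounds $|l_-+\lambda^{j+1}l_+|$ and $|\lambda^{j+1}l_-+l_+|$ by $\av{g^\circ}_1$. Since $\lambda^{j+1}\le1/e$, this proves \eqref{bilinear}.

Now put $g_u=\sum_tx_{t-u}y_t$ for all $u\in\mathbb Z$, and $y^\circ=b*x-y$. Then $\tilde g=\bar{\tilde x}\tilde y$, and
\[
|\tilde y|^2=\tilde V^*\tilde b+(\tilde g-\tilde V)^*\tilde b-\bar{\tilde y}\,\tilde y^\circ .
\]
The equation $Gb=V$ says that $g-V$ vanishes on $I$, which supports $b$. Likewise $y^\circ$ vanishes on $W$, which supports $y$. So \eqref{bilinear} and H\"older's inequality give
\[
\av y_2^2\le C\av b_{3/2}\big(\av V_3+\av x_3\av y_{3/2}\big)+C\av y_1^2 .
\]
By Lemma \ref{l-theta}(ii), Jensen's inequality and $P_\tau P\le2P_\tau$, we have $\av b_{3/2}\le C(P_\tau\Theta^6(\omega))^{1/6}\av y_2$. Consequently
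\begin{equation}\label{RH}
\av y_2\le C\big(\av y_{3/2}+\av V_3\big)
\end{equation}
whenever $P_\tau(\Theta^6+|\tilde x|^4)(\omega)$ is bounded by a given constant.

\emph{Step 3: a minimal scale.} Call a dyadic arc $J$ of length $|J|\in[1/k,1]$ bad if $P_{|J|}(\Theta^6+|\tilde x|^4)$ exceeds $C_0$ at its centre. Put
\[
\rho(\omega)=\max\Big\{\frac1k,\ \max_{J\text{ bad}}\Big(|J|-\frac{\operatorname{dist}(\omega,J)}{10}\Big)\Big\}.
\]
This function has Lipschitz constant $1/10$. If $\rho(\omega)\le\tau\le1/2$, the dyadic arc that contains $\omega$ and has length in $(\tau,2\tau]$ is not bad. By Harnack's inequality, \eqref{RH} then holds at $(\omega,\tau)$.

Let $\varepsilon_0=1/(8+8\alpha)$. Since $\min(k\tau,T)\ge(k\tau)^{1/(1+\alpha)}$ for $1/k\le\tau\le1$, Lemma \ref{l-theta}(iii) gives
\begin{equation}\label{radius}
\E\int(k\rho)^{\varepsilon_0}\le1+C\sum_\tau(k\tau)^{\varepsilon_0}(k\tau)^{-2\varepsilon_0}\le C,
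\end{equation}
where the sum runs over the dyadic lengths in $[1/k,1]$.

Let $Mf=\sup_{\tau>0}P_\tau f$, which for $f\ge0$ is comparable to the Hardy--Littlewood maximal function. Let $\mathcal Af(\omega)$ be the average of $f$ over $J_\omega=[\omega-\rho(\omega),\omega+\rho(\omega)]$. The function $\rho$ varies by a bounded factor on each $J_{\omega'}$. If $\tau\ge\rho(\omega)$, so does the Poisson kernel with centre $\omega$ and width $\tau$, because $\rho(\omega')\le\tau+|\omega-\omega'|/10$. Fubini's theorem therefore shows that, for all $f\ge0$,
\begin{equation}\label{average}
\int\mathcal Af\asymp\int f,\qquad P_\tau\mathcal Af(\omega)\asymp P_\tau f(\omega)\quad\text{if }\tau\ge\rho(\omega).
\end{equation}

\emph{Step 4: higher integrability.} Let $f=|\tilde y|^2$, $F=\mathcal Af$ and $f_0=\norm f_1+(M|\tilde V|^3)^{2/3}$. By the maximal theorem in $L^{4/3}$ and Step 1, $\norm{f_0}_2\le O_P(1)[V]_4^2$.

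On $J_\omega$ we have $F\le CP_{\rho(\omega)}f(\omega)$. Outside $J_\omega$, a Poisson kernel with centre $\omega$ and width less than $\rho(\omega)$ is at most twice the one with width $\rho(\omega)$. Together with \eqref{average} this gives $MF(\omega)\le C\sup_{\tau\ge\rho(\omega)}P_\tau f(\omega)$. For $\tau\ge1/2$ we have $P_\tau f\le C\norm f_1$. For $\rho(\omega)\le\tau\le1/2$ we apply \eqref{RH}, noting that $P_\tau f^{3/4}(\omega)\le CP_\tau F^{3/4}(\omega)$ by \eqref{average} and Jensen's inequality. Hence
\[
MF\le C\,(MF^{3/4})^{4/3}+Cf_0 .
\]
The maximal theorem yields, with $C$ independent of $\varepsilon\in(0,1]$,
\begin{equation}\label{g1}
\int(MF)^{1+\varepsilon}\le C\int F^{1+\varepsilon}+C\int f_0^{1+\varepsilon}.
\end{equation}

We follow the proof of Gehring's lemma by maximal functions \citep[cf.][]{iwaniec}. The reverse weak type inequality \citep{stein} states that $\int_{\{F>\lambda\}}F\le C\lambda\,|\{MF>c\lambda\}|$ for $\lambda\ge\norm F_1$. Multiplying by $\varepsilon\lambda^{\varepsilon-1}$ and integrating over these $\lambda$ gives
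\begin{equation}\label{g2}
\int F^{1+\varepsilon}\le\norm F_1^{1+\varepsilon}+C\varepsilon\int(MF)^{1+\varepsilon}.
\end{equation}
All integrals are finite because $F$ is bounded. For a small constant $\varepsilon$, \eqref{g1} and \eqref{g2} imply $\norm{MF}_{1+\varepsilon}\le C\norm{f_0}_2$.

We return to $H=Pf$. By \eqref{average}, $P_{\rho(\omega)}f(\omega)\le C\,MF(\omega)$. Therefore $H\le Ck\rho(\omega)MF(\omega)$ on $J_\omega$, and $\mathcal AH\le C\,MF$. For $0<\eta<\varepsilon$ it follows that
\[
\int H^{1+\eta}\le C\int\mathcal A(H^{1+\eta})\le C\int(k\rho)^\eta(MF)^{1+\eta}.
\]
If $\eta$ is a small constant, H\"older's inequality and \eqref{radius} give $\norm H_{1+\eta}\le O_P(1)[V]_4^2$. By Lemma \ref{l-theta}(i) and (ii),
\begin{equation}\label{meyers}
[G^{-1}V]_{2+\eta}\le2\norm{\Theta H^{1/2}}_{2+\eta}\le O_P(1)[V]_4 .
\end{equation}

\emph{Step 5: the mean correction.} Since $z'G^{-1}z=o_P(1)$, the matrix $\hat G=G-zz'$ is invertible with probability tending to one, and
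\[
\hat G^{-1}V=b+\frac{z'b}{1-z'G^{-1}z}\,G^{-1}z .
\]
By \eqref{mean} and \eqref{meyers},
\[
|z'b|\le O_P(m^{-1/2}k^{1/(2+\eta)})[V]_4\le O_P(k^{-c})[V]_4 .
\]
By Step 1, $\norm{G^{-1}z}_2=O_P(k^{c})$ with the same $c$. This completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i$. Let $a$ and $\delta$ be the $i$th rows of $A$ and $\hat A-A$, regarded as sequences in $\mathbb R^d$, and let $e_i$ be the $i$th unit vector. Subtracting the population normal equations from the empirical ones gives
\begin{equation}\label{normal}
\hat G\delta=U,\qquad U_u=\Er_{u0}e_i-(\Er a)_u\quad(u\in I).
\end{equation}
By Lemmas \ref{l-pop}(iii) and \ref{l-op}, $[U]_s=O_P(r^{-1/2})$ for every $s<\infty$, and $\norm{\Er a}_2=o_P(r^{-1/2})$. Also $|z_0|\,\norm z_2=o_P(r^{-1/2})$. Hence
\begin{equation}\label{score}
U=(R^{i1},\dots,R^{id})'+o_P(r^{-1/2})\qquad\text{in }\norm\cdot_2 .
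\end{equation}
So far we have used neither $r\to\infty$ nor the lower bound on $h$.

(i) Iterating $\hat G^{-1}=\Gamma^{-1}-\hat G^{-1}\Er\Gamma^{-1}$, we obtain for every fixed $l\ge1$
\begin{equation}\label{expansion}
\delta=\sum_{j=0}^{l-1}\Gamma^{-1}(-\Er\Gamma^{-1})^jU+\hat G^{-1}(-\Er\Gamma^{-1})^lU .
\end{equation}
By Lemmas \ref{l-pop}(i) and \ref{l-op}, $[(\Er\Gamma^{-1})^jU]_s=O_P(r^{-(j+1)/2})$ for all $j$ and all $s<\infty$. By Proposition \ref{key}, the last term of \eqref{expansion} is thus $O_P(r^{-(l+1)/2})$ in $\norm\cdot_2$.

Taking $l=1$ gives $\delta=\Gamma^{-1}U+O_P(1/r)$. Let $D$ act on each term of a sequence. Then
\[
\norm{\Gamma^{-1}U-D^{-1}U}_2=\norm{\Gamma^{-1}(\Gamma-D)D^{-1}U}_2\le C[K]_4[U]_4=o_P(r^{-1/2}).
\]
Now \eqref{score} and Lemma \ref{l-acf} give $r\norm\delta_2^2\pconv\sum_jp_i/p_j$. Summing over $i$ proves the first claim, since $r\sim T/(kh)$. The second follows because $\norm{A-A^\circ}_2\le\norm{A-A^\circ}_1\to0$ by Lemma \ref{l-pop}(ii).

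(ii) By \eqref{normal}, $\norm U_2^2=(\hat GU)'\delta$. Lemma \ref{l-op} gives $\norm{\hat GU}_2=O_P(r^{-1/2})$. On the other hand, $r\norm U_2^2$ has a positive limit in probability by \eqref{score} and Lemma \ref{l-acf}. Therefore
\begin{equation}\label{lower}
1/\norm\delta_2=O_P(r^{1/2}).
\end{equation}
Consistency implies $\norm\delta_2\pconv0$. This forces $r\to\infty$, that is, $kh/T\to0$.

(iii) The sample mean of $Y_{t-u}$ over $t\in W$ is $hp+\sqrt h\,z_u$. Hence
\[
h^{-1}\hat\nu^{h,k}=\Big(\Id-\sum_u\hat A_u\Big)p+h^{-1/2}\Big(z_0-\sum_u\hat A_uz_u\Big).
\]
With $A$ in place of $\hat A$, the right-hand side tends to $\nu$ in probability, by Lemma \ref{l-pop} and $z_u=\Om(m^{-1/2})$. Moreover $|\sum_u\delta_u|\le[\delta]_\infty$, and \eqref{mean} gives
\[
h^{-1/2}|z'\delta|\le h^{-1/2}[z]_1[\delta]_\infty=O_P(T^{-1/2}\log k)\,[\delta]_\infty .
\]
The $i$th component of $h^{-1}\hat\nu^{h,k}-\nu$ is therefore $o_P(1)+O_P(1)[\delta]_\infty$.

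If $kh^2$ is bounded, then $h[\delta]_\infty\le h\sqrt k\,\norm\delta_2\pconv0$, which proves the first claim. If $kh\le T^{1-\eta}$, then $r\ge cT^\eta$. By \eqref{expansion} and Nikolskii's inequality,
\[
[\delta]_\infty=O_P\big(k^{1/s}r^{-1/2}+k^{1/2}r^{-(l+1)/2}\big).
\]
Since $k\le T^{1+\alpha}$, this is $o_P(1)$ for large $s$ and $l$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{functional}]
Suppose that $\hat\phi_T$ is consistent in $L^s$, and keep the notation of the preceding proof. By Lemma \ref{l-pop}(ii),
\begin{equation}\label{assumed}
h^{1/s-1}\norm\delta_s\pconv0 .
\end{equation}
If $s=2$, then \eqref{lower} gives $rh\to\infty$, that is, $k/T\to0$.

Let $s<2$. By \eqref{assumed} and the Hausdorff--Young inequality, $[\delta]_{s_1}\pconv0$ for some $s_1>2$. Lemma \ref{l-op} then gives $\norm{\Er\delta}_2=o_P(r^{-1/2})$. Let $g$ be the first component of the sequence $\Gamma\delta=U-\Er\delta$, and let $R=R^{i1}$. By \eqref{score} and Lemma \ref{l-pop}(i),
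\[
\norm{g-R}_2=o_P(r^{-1/2}),\qquad\norm g_s\le C\norm\delta_s .
\]
Put $R^\flat_u=R_u1_{\{|R_u|\le L\theta\}}$ with a large constant $L$. By Lemma \ref{l-acf}, for large $T$ we have $\norm{R^\flat}_2^2\le C/r$ and $g'R^\flat\ge c/r$ with probability at least $1/2$. On this event H\"older's inequality gives
\[
\frac cr\le\norm g_s\,\norm{R^\flat}_\infty^{2/s-1}\norm{R^\flat}_2^{2-2/s}\le C\norm\delta_s\,\theta^{2/s-1}r^{1/s-1}.
\]
Inserting $r\asymp T/(kh)$ and $1/\theta\asymp\min(\sqrt{T/h},T)$, we obtain
\[
h^{1/s-1}\norm\delta_s\ge c\,(kh)^{1/s}\min\big\{(Th)^{-1/2},(Th)^{1/s-1}\big\}.
\]
By \eqref{assumed}, the right-hand side tends to zero. When $Th\le1$ it is at least $c(kh)^{1/s}$, which tends to infinity. Hence $Th>1$ for large $T$. The minimum is then $(Th)^{-1/2}$, and so $(kh)^{2/s}/(Th)\to0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Alexis et~al.(2019)]{alexis}
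Alexis, M., Aptekarev, A. and Denisov, S. (2019). Continuity of weighted operators, Muckenhoupt $A_p$ weights, and Steklov problem for orthogonal polynomials. arXiv:1912.09377.

\bibitem[Armstrong and Smart(2016)]{armstrong}
Armstrong, S.~N. and Smart, C.~K. (2016). Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49}, 423--481.

\bibitem[Berk(1974)]{berk}
Berk, K.~N. (1974). Consistent autoregressive spectral estimates. \emph{Ann. Statist.} \textbf{2}, 489--502.

\bibitem[Denisov and Rush(2016)]{denisov}
Denisov, S. and Rush, K. (2016). Orthogonal polynomials on the circle for the weight $w$ satisfying conditions $w,w^{-1}\in\mathrm{BMO}$. arXiv:1601.03367.

\bibitem[Djehiche et~al.(2019)]{djehiche}
Djehiche, B., Mazhar, O. and Rojas, C.~R. (2019). Finite impulse response models: a non-asymptotic analysis of the least squares estimator. arXiv:1911.12794.

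\bibitem[Eichler et~al.(2017)]{edd}
Eichler, M., Dahlhaus, R. and Dueck, J. (2017). Graphical modeling for multivariate Hawkes processes with nonparametric link functions. \emph{J. Time Series Anal.} \textbf{38}, 225--242.

\bibitem[Gehring(1973)]{gehring}
Gehring, F.~W. (1973). The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \emph{Acta Math.} \textbf{130}, 265--277.

\bibitem[Hansen et~al.(2015)]{hansen}
Hansen, N.~R., Reynaud-Bouret, P. and Rivoirard, V. (2015). Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} \textbf{21}, 83--143.

\bibitem[Hawkes(1971)]{hawkes}
Hawkes, A.~G. (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} \textbf{58}, 83--90.

\bibitem[Hawkes and Oakes(1974)]{oakes}
Hawkes, A.~G. and Oakes, D. (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} \textbf{11}, 493--503.

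\bibitem[Iwaniec(1998)]{iwaniec}
Iwaniec, T. (1998). The Gehring lemma. In \emph{Quasiconformal Mappings and Analysis}, Springer, New York, 181--204.

\bibitem[Kirchner(2017)]{kirchner}
Kirchner, M. (2017). An estimation procedure for the Hawkes process. \emph{Quant. Finance} \textbf{17}, 571--595.

\bibitem[Kovrijkine(2001)]{kovrijkine}
Kovrijkine, O. (2001). Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.} \textbf{129}, 3037--3047.

\bibitem[Last and Penrose(2018)]{last}
Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Lewis and Reinsel(1985)]{lewis}
Lewis, R. and Reinsel, G.~C. (1985). Prediction of multivariate time series by autoregressive model fitting. \emph{J. Multivariate Anal.} \textbf{16}, 393--411.

\bibitem[Poignard and Potiron(2026)]{poignard}
Poignard, B. and Potiron, Y. (2026). Parametric estimation of Hawkes processes based on ordinary least squares. arXiv:2609.03696.

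\bibitem[Rudelson and Vershynin(2009)]{rudelson}
Rudelson, M. and Vershynin, R. (2009). Smallest singular value of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} \textbf{62}, 1707--1739.

\bibitem[Sj\"ostrand(1995)]{sjostrand}
Sj\"ostrand, J. (1995). Wiener type algebras of pseudodifferential operators. \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1994--1995}, \'Ecole Polytechnique, Exp.~IV.

\bibitem[Stein(1969)]{stein}
Stein, E.~M. (1969). Note on the class $L\log L$. \emph{Studia Math.} \textbf{32}, 305--310.

\bibitem[Wang et~al.(2024)]{wang}
Wang, Y., Duan, X. and He, P. (2024). Statistical inference for cumulative INAR($\infty$) processes via least-squares. arXiv:2412.01569.

\bibitem[Y\"uksel et~al.(2024)]{yuksel}
Y\"uksel, O.~K., Even, M. and Flammarion, N. (2024). Long-context linear system identification. arXiv:2410.05690.

\end{thebibliography}
\end{document}
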